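\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Cycles of given length in oriented graphs:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the least integer $k>2$ not dividing~$\ell$ satisfies $k\ge 7$ and
$\ell\ge 10^7k^6$. K\"uhn, Osthus and Piguet showed that an oriented graph on $n$ vertices
whose in- and outdegrees are all at least $(1+o(1))n/k$ has a directed cycle of
length~$\ell$. We give a short proof from first principles. It builds the cycle directly,
without the regularity lemma or any partial result on the Caccetta--H\"aggkvist conjecture,
and it only needs the outdegrees to be at least $n/k+c$, where $c$ depends on $\ell$ alone.
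\end{abstract}

\section{Introduction}

Our digraphs are finite and non-empty, and have no loops or parallel edges. An
\emph{oriented graph} is a digraph in which no two vertices are joined in both directions.
We write $\delta^+(G)$ and $\delta^-(G)$ for the minimum outdegree and minimum indegree
of~$G$, and call the smaller of the two the \emph{minimum semidegree} $\delta^0(G)$. Paths,
walks and cycles in digraphs are always directed, and an \emph{$\ell$-cycle} is a cycle with
exactly $\ell$ edges.

Caccetta and H\"aggkvist~\cite{CH} conjectured that minimum outdegree $n/k$ forces a cycle
of length at most~$k$ in an oriented graph on $n$ vertices. If one asks for a cycle of a
prescribed length, then divisibility comes into play: a balanced blow-up of a $k$-cycle has
minimum semidegree $\lfloor n/k\rfloor$, but all its cycle lengths are multiples of~$k$.
This led to the following conjecture in~\cite{KKO}.

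\begin{conj}[Kelly, K\"uhn, Osthus]\label{conj:KKO}
Given $\ell\ge 4$, denote by $k$ the least integer above~$2$ which is not a divisor
of~$\ell$. If $n$ is large in terms of~$\ell$, then $\delta^0(G)>n/k$ forces an
$\ell$-cycle in any oriented graph $G$ of order~$n$.
\end{conj}

The case $k=3$ was proved in~\cite{KKO}, together with asymptotic versions for $k=4,5$ and
large~$\ell$. The remaining values of $k$ are the subject of the main theorem
of~\cite{KOP}.

\begin{thm}[K\"uhn, Osthus, Piguet]\label{thm:KOP}
Assume that the least integer $k>2$ not dividing $\ell$ satisfies $k\ge 7$ and
$\ell\ge 10^7k^6$, and let $\eta>0$. Then there is an $n_1=n_1(\eta,\ell)$ such that
$\delta^0(G)\ge(1+\eta)n/k$ forces an $\ell$-cycle in any oriented graph $G$ of order
$n\ge n_1$.
\end{thm}

The proof in~\cite{KOP} uses the regularity lemma to reduce the problem to closed walks.
These are then found with the help of a girth bound of Shen, the
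Andr\'asfai--Erd\H os--S\'os theorem and a separate argument for the bipartite case. The
authors asked whether an outdegree condition is enough, and whether the regularity lemma
can be avoided.

Since then Grzesik and Volec~\cite{GV} have found the exact semidegree threshold for every
$\ell\ge 4$, correcting the additive term in Conjecture~\ref{conj:KKO}. Grzesik, Jaworska
and Kuc~\cite{GJK} have found the exact outdegree threshold for all large~$\ell$. Both
papers pass to closed walks by the regularity method, and both use a girth bound derived
from the flag algebra result of Hladk\'y, Kr\'al' and Norin~\cite{HKN}. Wang and
Xue~\cite[Theorem~4.1]{WX} showed that $\delta^+(G)>n/k$ forces a closed walk of
length~$\ell$ for every $\ell\ge 4$. To obtain cycles from this, one still needs a
transfer result such as the regularity argument in~\cite{KKO}.

Here we dispense with closed walks, and hence with the transfer. We prove the following
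statement using only greedy choices and the pigeonhole principle.

\begin{thm}\label{thm:main}
Let $k\ge 2$ and $\ell\ge 36k^4$ be integers such that each of $1,\dots,k-1$
divides~$\ell$. Then there is a $c=c(k,\ell)$ such that every digraph $G$ on $n$ vertices
with $\delta^+(G)\ge n/k+c$ contains an $\ell$-cycle.
\end{thm}

Theorem~\ref{thm:KOP} follows at once. Under its assumptions each of $3,\dots,k-1$
divides~$\ell$, and so does~$2$ because $4<k$. Moreover $10^7k^6\ge 36k^4$, and
$(1+\eta)n/k\ge n/k+c$ whenever $n\ge n_1:=\lceil kc/\eta\rceil$.

The idea of the proof is as follows. In a smallest subdigraph satisfying the degree
condition, we join many vertices of large indegree by short, internally disjoint paths.
Each path has a chord which skips fewer than $k$ vertices. After colouring the paths by
their lengths and the sizes of these skips, we combine uniformly coloured paths into a
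cycle whose length is at least~$\ell$. Taking the right number of chords reduces the length
to exactly~$\ell$.

Several ingredients come from earlier work. The use of a minimal counterexample to make
outneighbourhoods grow goes back to Shen~\cite{Shen} (see also~\cite{GV}). Our
Lemma~\ref{lem:link} is closest to the argument in~\cite[Section~4.2]{WX}, which in turn
follows~\cite[Section~4.1]{GJK} in looking for short paths to a single root. Combining two
lengths which differ by less than~$k$ is the arithmetic idea in~\cite{KOP,GV,GJK}, and
shortcuts are used for this purpose in~\cite{GV}. K\"uhn, Osthus and Young~\cite{KOY} found
subdivisions of complete digraphs by linking vertices of large indegree in a suitable
subdigraph. Ramsey arguments for subdivisions with divisibility constraints appear for
example in~\cite{AK}. Our contribution is to combine these ideas so that they produce the
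cycle itself.

For oriented graphs and $k\ge 5$ the statement of Theorem~\ref{thm:main} also follows
from~\cite{GJK}, and we do not recover the exact thresholds of~\cite{GV,GJK}. On the other
hand, our argument answers the question from~\cite{KOP} about proving
Theorem~\ref{thm:KOP} without the regularity lemma. It also allows $c$, and thus $n_1$, to
be polynomial in~$\ell$ (see Proposition~\ref{prop:poly}). The complete digraph on $\ell-1$
vertices shows that $c$ must grow at least linearly in~$\ell$. We do not know whether an
absolute constant times $\ell$ is enough.

\section{Proof of Theorem~\ref{thm:main}}

Fix $k$ and $\ell$ as in Theorem~\ref{thm:main}, and put
\[
M:=9k^5,\qquad N:=\ell M^{M\ell},\qquad c:=14k^4N^2.
\]
Let $G$ be a digraph on $n$ vertices with $\delta^+(G)\ge n/k+c$. In particular $n>c$. By
passing to an induced subdigraph, we may assume that no non-empty set $X\subsetneq V(G)$
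satisfies $\delta^+(G[X])\ge |X|/k+c$. So every such $X$ contains a vertex with fewer than
$|X|/k+c$ outneighbours in~$X$, and therefore
\begin{equation}\label{eq:expand}
\text{some vertex of $X$ has more than $(n-|X|)/k$ outneighbours outside $X$.}
\end{equation}

Call a vertex \emph{popular} if it has at least $n/k$ inneighbours. If $p$ vertices are
popular, then counting edges gives $n(n/k+c)\le pn+n\cdot n/k$. So there are at least $c$
popular vertices. We first show that they are easy to reach, even if a few vertices are
forbidden.

\begin{lem}\label{lem:link}
Let $F\subseteq V(G)$ with $|F|\le c/(2k^2)$, and let $y,z\notin F$ be vertices such that
$z$ is popular. Then $G-F$ contains a path from $y$ to $z$ of length at most $2k^2$.
\end{lem}

\begin{proof}
Suppose not. Let $X_i$ be the set of vertices which can be reached from $y$ in $G-F$ in at
most $i$ steps. For $0\le i<2k^2$ the set $X_i$ contains no inneighbour of~$z$, so
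$n-|X_i|\ge n/k$. By~\eqref{eq:expand}, some vertex of $X_i$ has more than $n/k^2$
outneighbours outside~$X_i$. All of these lie in $X_{i+1}\cup F$, and $|F|<n/(2k^2)$. Thus
$|X_{i+1}|>|X_i|+n/(2k^2)$. Summing over $i$ gives $|X_{2k^2}|>n$, which is absurd.
\end{proof}

A \emph{$d$-shortcut} of a path $P$ is an edge $uv$ of $G$ such that $u$ precedes $v$
on~$P$, with exactly $d$ vertices of $P$ between them. Taking the shortcut gives a path
inside $V(P)$ which has the same ends as $P$ and is shorter by~$d$.

\begin{lem}\label{lem:shortcut}
Let $F\subseteq V(G)$ with $|F|+k\le c/(2k^2)$, and let $x,z\notin F$ be distinct vertices
such that $z$ is popular. Then $G-F$ contains a path from $x$ to $z$ of length at most
$3k^2$ which has a $d$-shortcut for some $1\le d<k$.
\end{lem}

\begin{proof}
Since $\delta^+(G)>|F|+k$, we can greedily choose a path $x_1\dots x_k$ which starts at
$x_1=x$ and avoids $F\cup\{z\}$. Put $F':=F\cup\{x_1,\dots,x_k\}$. As $|F'|<c$, each of the
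$k$ vertices $x_i$ has more than $n/k$ outneighbours outside~$F'$. So there are $i<j$ such
that $x_i$ and $x_j$ have a common outneighbour $y\notin F'$. Follow $x_1\dots x_jy$, and
continue along the path from $y$ to $z$ in $G-F'$ given by Lemma~\ref{lem:link} (this is a
single vertex if $y=z$). The resulting path has length at most $k+2k^2\le 3k^2$, and $x_iy$
is a $(j-i)$-shortcut of it.
\end{proof}

The value of $N$ was chosen for the following standard bipartite form of Ramsey's theorem.

\begin{prop}\label{prop:ramsey}
Every colouring of the edges of $K_{N,N}$ with $M$ colours contains a monochromatic
$K_{\ell,\ell}$.
\end{prop}

\begin{proof}
Fix $M\ell$ vertices in the first class. Each vertex in the second class sends one of
$M^{M\ell}$ colour patterns to them, so some $\ell$ vertices send the same pattern. This
pattern uses some colour at least $\ell$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
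Since $c\ge 2N$, there are disjoint sets $A$ and $B$ of $N$ popular vertices each. For each
of the $2N^2$ pairs $(x,z)\in(A\times B)\cup(B\times A)$ in turn, use
Lemma~\ref{lem:shortcut} to choose a path $P_{xz}$ from $x$ to~$z$. Here we let $F$ consist
of $(A\cup B)\setminus\{x,z\}$ and the inner vertices of all paths chosen earlier. The
lemma applies because
\[
|F|+k\le 2N+2N^2\cdot 3k^2+k\le 7k^2N^2=c/(2k^2).
\]
The paths obtained are internally disjoint and have no inner vertices in $A\cup B$.

Give each pair $(u,v)\in A\times B$ a colour $(a,b,d)$, where $a$ and $b$ are the lengths
of $P_{uv}$ and $P_{vu}$, and $1\le d<k$ is such that $P_{uv}$ has a $d$-shortcut. There
are at most $M$ colours. By Proposition~\ref{prop:ramsey} we find distinct
$u_1,\dots,u_\ell\in A$ and distinct $v_1,\dots,v_\ell\in B$ such that all pairs
$(u_i,v_j)$ have the same colour $(a,b,d)$.

Put $t:=a+b$, so that $t^2\le 36k^4\le\ell$. Since $d<k$, the number $\ell/d$ is an
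integer. Write
\[
\ell/d=qt-r\qquad\text{with integers $1\le q\le \ell/d$ and $0\le r<t$,}
\]
and let $s:=qd$. Then $st=\ell+rd$, and so $r<t\le \ell/t\le s\le\ell$. The paths
\[
P_{u_1v_1},\ P_{v_1u_2},\ P_{u_2v_2},\ \dots,\ P_{u_sv_s},\ P_{v_su_1}
\]
form a cycle of length~$st$. Take the $d$-shortcut in exactly $r$ of the $s$ paths
$P_{u_iv_i}$. This leaves a cycle of length $st-rd=\ell$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:KOP} and~\ref{thm:main}. We end by noting
that one classical result makes the constant polynomial.

\begin{prop}\label{prop:poly}
Theorem~\ref{thm:main} holds with $c=10^{15}k^{24}\ell^4$.
\end{prop}

\begin{proof}
The proof above does not need a monochromatic $K_{\ell,\ell}$, but only a colour which
contains a cycle of length $2s$ for every $2\le s\le\ell$. Bondy and Simonovits~\cite{BS}
showed that for $s\ge 2$ every undirected graph with $m$ vertices and more than
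$100sm^{1+1/s}$ edges has a cycle of length~$2s$. If we take $N:=(300M\ell)^2$, then the
most frequent colour has at least $N^2/M>100\ell(2N)^{3/2}$ edges, so it contains all these
cycles. For this $N$ we have $14k^4N^2\le 10^{15}k^{24}\ell^4$.
\end{proof}

\end{document}
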